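# Agglomerative percolation on random graphs: The barely supercritical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** In agglomerative percolation, also called random sequential renormalization, a uniformly chosen cluster of a graph absorbs all neighboring clusters at each step. From simulations on sparse Erdős–Rényi graphs, Bizhani, Grassberger and Paczuski [2] predicted a second order transition with order parameter exponent $\beta\approx1.78$. We show that no finite exponent exists. For supercritical random graphs whose limiting degree distribution has a finite moment of order greater than two, we find the critical time $t_c$ and the limit of the rescaled largest cluster. The limit is random at every time after $t_c$. At time $t_c+\varepsilon$ it equals $\exp\{-(a/8+o(1))\log^2\varepsilon\}$, where $a=3.5911\ldots$ solves $a\log a=a+1$. Thus the transition has infinite order, with a constant that does not depend on the degree distribution. The proof describes all small clusters through one scalar equation driven by a Poisson process, and reduces the critical behavior to a front propagation problem with growing step size.

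## 1. Introduction

In the Erdős–Rényi process, edges are added one at a time and the giant component grows linearly in the distance from the critical time. There has been much interest in how this picture changes under other merging mechanisms. One such mechanism comes from the renormalization of networks [3, 5], where a randomly chosen node is repeatedly contracted together with all its neighbors.

**The agglomerative percolation process.** Fix a finite graph.

(a) At time $0$ every vertex is a cluster.

(b) Each cluster *fires* at rate one. When it fires, it merges with every cluster joined to it by an edge.

The successive firing clusters are uniformly chosen, so this is the process of [2] with box radius one, run in continuous time. The *mass* of a cluster is its number of vertices. Write $L_1(t)$ for the largest mass at time $t$.

Bizhani, Grassberger and Paczuski [2] simulated the process on the giant component of the Erdős–Rényi graph of mean degree $2$. Let $x$ be the number of clusters divided by the initial number. They found a transition at $x_c=0.688\pm0.002$, and proposed that the largest cluster has relative mass of order $(x_c-x)^\beta$, with $\beta=1.78\pm0.08$. Their mean-field theory gives no value for $\beta$, and its other exponents do not all agree with the simulations [2, Table I]. The aim of this work is to determine the transition rigorously.

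We work with the configuration model on $n$ vertices with degrees $d_1,\dots,d_n$. Assume that the empirical degree distribution converges to a law $\pi$, that $n^{-1}\sum_v d_v\to\lambda:=\sum_d d\pi_d$, and that for some $\eta\in(0,1]$,
$$\sum_d d^{2+\eta}\pi_d<\infty,\qquad \nu:=\frac1\lambda\sum_d d(d-1)\pi_d>1 .$$
Define
$$t_c:=-\tfrac12\log(1-\nu^{-2}).$$

**Theorem 1.1 (Limit of the largest cluster).** *There is a nondecreasing process $\Theta$, a deterministic functional of a rate one Poisson process $\mathcal N$, such that $L_1(t)/n\to\Theta(t)$ in distribution for every $t\ge0$. Furthermore:*

(a) *Almost surely, $\Theta(t)=0$ for $t\le t_c$ and $\Theta(t)>0$ for $t>t_c$.*

(b) *For $t>t_c$, the variable $\Theta(t)$ equals a deterministic number $\theta(t)$ when $\mathcal N\cap(t_c,t]=\emptyset$, and it exceeds $\theta(t)$ with positive probability.*

See Section 4.1 for the definition of $\Theta$. The following is the main result.

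**Theorem 1.2 (Barely supercritical regime).** *Let $a=3.5911\ldots$ be the solution of $a\log a=a+1$. As $\varepsilon\downarrow0$, both $\theta(t_c+\varepsilon)$ and $\mathbb E\,\Theta(t_c+\varepsilon)$ are of the form*
$$\exp\Big\{-\Big(\frac a8+o(1)\Big)\log^2\varepsilon\Big\}.$$

Both theorems also hold for uniform simple graphs with the given degrees when $\sum_vd_v^2=O(n)$. They therefore hold for the Erdős–Rényi graph $\mathbf{ER}(n,c/n)$ with $c>1$, where $\lambda=\nu=c$.

To state the result in the parametrization of [2], run the process on the giant component $\mathcal C$ of $\mathbf{ER}(n,c/n)$. Let $\mathcal L(x)$ be the largest mass at the first step with at most $x|\mathcal C|$ clusters. Let $\rho>0$ solve $1-\rho=e^{-c\rho}$.

**Corollary 1.3.** *Put $x_c=1-(2-\rho)/(2c)$. If $x>x_c$, then $\mathcal L(x)/n\to0$ in probability. There is $C<\infty$ such that, for every $\xi>0$ and all sufficiently small $\varepsilon>0$,*
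$$\liminf_{n\to\infty}\mathbb P\Big(e^{-(a/8+\xi)\log^2\varepsilon}\le \frac{\mathcal L(x_c-\varepsilon)}n\le e^{-(a/8-\xi)\log^2\varepsilon}\Big)\ge1-C\varepsilon .$$

For $c=2$ this gives $x_c=0.6992\ldots$. The power law proposed in [2] fails for every value of $\beta$.

### 1.1. Organization of the paper

Section 2 discusses related work and open questions, and Section 3 sets up notation. Section 4 finds the limiting densities of small clusters. Section 5 analyzes the limit near $t_c$ and proves the main results.

## 2. Discussion

### 2.1. Earlier work

Agglomerative percolation has been studied in the physics literature on critical trees [3], on planar lattices [5] and on random graphs [2]. We know of no earlier rigorous treatment on random graphs.

The closest work is [2]. It derives a mean-field equation for the degree generating function before the transition, of which the first equation in (4.2) is a rescaled form. It predicts that the second moment of the degree diverges with exponent $1/2$, as the function $\mu$ of Section 5.1 does. It also identifies firings of the giant cluster as a source of large fluctuations, which Theorem 1.1(b) confirms.

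Transitions of infinite order are known for growing random graphs [4], where the giant has size $\exp\{-\Theta(\varepsilon^{-1/2})\}$. The singularity in Theorem 1.2 is of a different type.

Several of our tools are borrowed. The passage from subsequential limits to a system with a unique solution follows Riordan and Warnke [10]. Lemma 4.4 adapts their argument [9] that large components must merge quickly. Characteristics of generating functions are standard in coagulation theory; see [8]. The barriers in Section 5.2 are those used for fronts of Kolmogorov–Petrovskii–Piskunov type [7].

### 2.2. The singularity and open questions

Here is a heuristic for Theorem 1.2. At time $t_c-\delta$, a firing multiplies the degree of a large cluster by about $\mu\asymp\delta^{-1/2}$. On the time scale $\sigma\approx\log\mu$, the logarithm of the degree behaves like the position of a front. The front makes $a$ steps per unit time, each of length $\sigma$. It therefore reaches $a\sigma^2/2\approx(a/8)\log^2\delta$.

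We do not treat the order of $L_1(t_c)$, the width of the critical window, larger box radii, or degree distributions with $\nu=\infty$. These remain open.

### 2.3. Connection to simple graphs

We prove that $L_1(t)/n-\Theta(t)\to0$ in probability, in a construction where $\mathcal N$ is independent of the graph. If $\sum_vd_v^2=O(n)$, the configuration model is simple with probability bounded away from zero [6]. So the convergence survives conditioning on simplicity. For $\mathbf{ER}(n,c/n)$ one also conditions on the degrees.

## 3. Notation

An edge is *open* until a cluster containing one of its endpoints fires, and is *closed* afterwards. Every closed edge lies inside a cluster. The *degree* of a cluster is its number of open half-edges, and its *volume* is the sum of $d_v$ over its vertices. Write $M(t)$ for the total number of open half-edges.

We reveal the partners of half-edges only when their cluster fires. Given the past, the open half-edges are then uniformly matched.

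The *leader* is the cluster of largest degree, with ties broken by the smallest vertex label. The leader fires at the points of $\mathcal N$, and all other clusters use independent clocks. The same $\mathcal N$ is used for every $n$.

Given an integer $K$, a cluster is *small* if its volume is at most $K$, and *large* otherwise. A *tree cluster of type $(m,d)$* has mass $m$ and degree $d$, and its closed edges form a tree. Its volume is $2m+d-2$. Let $X_{m,d}(t)$ be the number of such clusters.

Since $\nu>1$, we can fix $d_*\ge3$ with $\pi_{d_*}>0$. Tree clusters of type $(1,d_*)$ are called *pristine*. We always take $K\ge d_*$.

The letters $c,C$ denote positive constants that may change from line to line, except that $c$ is the mean degree in Section 5.5. We often omit the time argument of a function.

## 4. The evolution of small clusters

### 4.1. The limiting equations

Define $f_{m,d}(t)$ by $f_{m,d}(0)=\pi_d\mathbf 1_{\{m=1\}}$ and
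$$f_{m,d}'=\sum f_{m_0,j}\prod_{i=1}^j\frac{d_if_{m_i,d_i}}{\lambda}-f_{m,d}.\tag{4.1}$$
The sum is over $j\ge0$ and over types with $m_0+\dots+m_j=m$ and $\sum_{i=1}^j(d_i-1)=d$.

Volume is additive in (4.1). By induction on volume, the system has a unique solution, which is global and nonnegative. Also $f_{1,d}=\pi_de^{-t}$ for $d\ge1$. Put
$$F(z,t)=\sum f_{m,d}z^d,\qquad G(z,t)=\sum mf_{m,d}z^d,\qquad H=F_z/\lambda .$$
Term by term, with compositions taken in the variable $z$,
$$F_t=F(H)-F,\qquad H_t=H(H)H_z-H,\qquad G_t=G(H)-G+H(H)G_z.\tag{4.2}$$

Let $F^K,G^K,H^K$ be the polynomials obtained by keeping the types of volume at most $K$. They satisfy (4.2) with each positive term restricted to total volume at most $K$. A restricted term is at most the same expression formed from the truncated functions. It increases to the full term as $K\to\infty$.

The scalar equation that drives the process is
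$$r(0)=1,\qquad r'(t)=-H(r(t),t)\ \text{ off }\mathcal N,\qquad r(t)=H(r(t-),t)\ \text{ for }t\in\mathcal N.\tag{4.3}$$
A *solution* is right continuous, is absolutely continuous between points of $\mathcal N$, and satisfies $H(r(t),t)\le r(t)$ for all $t$. The pristine term of $H$ keeps any solution bounded away from zero on compact intervals. Define
$$g(t)=r(t)-H(r(t),t),\qquad \Theta(t)=1-G(r(t),t).$$
Write $r_0,g_0,\theta$ for these functions when $\mathcal N=\emptyset$. Existence is proved in Proposition 4.5.

The pristine terms also give, on any compact interval,
$$H(r)-H(H(r))\ge cg,\qquad G^K(r)-G^K(H(r))\ge cg.\tag{4.4}$$

**Lemma 4.1.** *Equation (4.3) has at most one solution. The function $g$ is nondecreasing between points of $\mathcal N$. If $g(t_0)>0$, then $g$ is bounded away from zero on every interval $[t_0,T]$. Finally, for $t'\le t\le T$,*
$$\Theta(t)-\Theta(t')\ge c\int_{t'}^tg(s)\,ds .\tag{4.5}$$

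**Proof.** Since $H$ is increasing in $z$, the distance between two solutions cannot increase between points of $\mathcal N$. This gives uniqueness.

Using $H(H(r))\le H(r)$, we have between points of $\mathcal N$
$$\frac d{dt}\big[r-H^K(r)\big]\ge H^K(r)-H(r),\qquad \frac d{dt}G^K(r)\le G^K(H(r))-G^K(r)\le-cg .$$
Integrate and let $K\to\infty$. The first inequality shows that $g$ is nondecreasing, up to and including the value $r(s-)-H(r(s-),s)$ at the next point $s$. At $s$ it becomes $H(r(s-))-H(H(r(s-)))$, which is positive if the preceding value was. The second inequality gives (4.5), since the jumps of $r$ are downward. ∎

### 4.2. Density of clusters of bounded volume

Fix $T>0$ and $\delta\in(0,\pi_{d_*})$. Let $\tau$ be the first time with fewer than $\delta n$ pristine clusters. Define
$$R(t)=\prod\Big(1-\frac jM\Big),$$
where the product runs over all firings up to time $t$. Here $j$ is the degree of the firing cluster and $M$ is the number of open half-edges just before the firing.

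Up to time $\tau$, every firing has $M-j\ge\delta n$. Also $R(t)\ge M(t)/M(0)$. Hence $R$ is bounded below on $[0,\tau]$ by a constant depending on $\delta$.

**Lemma 4.2.** *Fix $d\ge1$. Suppose that $M\ge\delta n$ and that a cluster of degree $j$ fires. Consider $A$ disjoint sets of $d$ open half-edges outside this cluster, and let $A'$ be the number of these sets that stay entirely open. Then*
$$\mathbb EA'=A(1-j/M)^d+O(j/n),\qquad \operatorname{Var}A'=O(j).$$

**Proof.** Reveal the partners of the half-edges of one set in turn. Each hits the firing cluster with conditional probability $j/M+O(j/n^2)$, unless it is already matched to an earlier one. The latter event has probability $O(1/n)$. So the set stays open with probability $(1-j/M)^d+O(j/n^2)$.

For the variance, reveal instead the partners of the $j$ firing half-edges. Two outcomes of one step can be coupled so that the final matchings differ in two pairs. The resulting martingale has at most $j$ steps, and its increments are bounded. ∎

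**Lemma 4.3.** *For every $(m,d)$, uniformly in $t\le\tau\wedge T$,*
$$M=\lambda nR^2+o_P(n),\qquad X_{m,d}=nf_{m,d}R^d+o_P(n).\tag{4.6}$$
*For fixed $K$, only $O_P(1)$ small non-tree clusters appear by time $\tau\wedge T$. Moreover, $\lim_{\delta\to0}\limsup_n\mathbb P(\tau\le T)=0$.*

**Proof.** Apply Lemma 4.2 with $d=1$ and $A=M-j$. A firing changes $M/R^2$ by an amount of mean $O(j/n)$ and variance $O(j)$. The degrees of all firing clusters sum to at most $M(0)$. Doob's inequality now gives the first statement.

Put $Y_{m,d}=X_{m,d}/(nR^d)$. By Lemma 4.2, the loss of clusters through absorption is compensated by the change in $R^d$, up to a drift of $O(1/n)$. The firing of clusters of type $(m,d)$ contributes the drift $-Y_{m,d}+O(1/n)$.

A tree cluster of type $(m,d)$ is created when a tree cluster of type $(m_0,j)$ fires and hits $j$ distinct tree clusters of suitable types. Using $M=\lambda nR^2+o_P(n)$, the corresponding drift is
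$$R^{-d}\sum Y_{m_0,j}R^j\prod_{i=1}^j\frac{d_iY_{m_i,d_i}R^{d_i}}{\lambda R^2}+o_P(1).$$
The powers of $R$ cancel, leaving the sum in (4.1). The martingale part has variance $O(1/n)$. Gronwall's lemma, applied to the finitely many types of bounded volume, gives (4.6).

A cycle is created among small clusters only if a firing small cluster exposes a loop or hits a small cluster twice. Such events occur at total rate $O(1)$.

It remains to bound $\tau$. A cluster other than the leader has $j\le M/2$, so its factor in $R$ is at least $e^{-2j/M}$. The sum of $j/M$ over such firings by time $T$ has mean at most $T$.

The factor of a firing leader is at least $(X_{1,d_*}-1)/M(0)$. By (4.6), up to time $\tau\wedge T$ this is at least $cR^{d_*}-o_P(1)$, with $c$ independent of $\delta$. Induction over the points of $\mathcal N$ shows that $R(\tau\wedge T)$ is bounded below in probability, uniformly in $\delta$. By (4.6), so is $X_{1,d_*}(\tau\wedge T)/n$. This proves the last claim. ∎

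Let $S_K$ be the total degree of the large clusters. Lemma 4.3 gives, uniformly on $[0,\tau\wedge T]$,
$$S_K=\lambda nR\,\big(R-H^K(R)\big)+o_P(n).\tag{4.7}$$

### 4.3. Clusters of volume larger than $K$

Let $e_1\ge e_2\ge\dots$ be the degrees of the large clusters. Let $B_K$ be the total degree of the large clusters other than the leader. Define $b_K$ by letting $nb_K$ be the sum of the following three quantities, all taken up to time $\tau\wedge T$:

- the integral of $B_K$;
- the sum of $B_K(s-)$ over $s\in\mathcal N$;
- the total degree of the firing clusters that are large and are not the leader.

**Lemma 4.4.** *There is $C=C(\delta,T)$ such that*
$$\mathbb E\int_0^{\tau\wedge T}\sum_{i\ne j}e_ie_j\,dt\le\frac{Cn^2}K,\tag{4.8}$$
*and $\mathbb Eb_K\le CK^{-1/2}$ for $K\le\sqrt n$.*

**Proof.** Consider the large clusters that are present initially or are formed from small clusters only. These are disjoint, so there are at most $M(0)/K$ of them. Hence at most $M(0)/K$ firings merge two large clusters.

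Before time $\tau$, pristine clusters fire at total rate at least $\delta n$. Each such firing merges two large clusters with probability at least $M(0)^{-2}\sum_{i\ne j}e_ie_j$. This proves (4.8).

If the leader is small, then $e_1\le K$. Thus in all cases
$$(B_K-K)_+^2\le\Big(\sum_{i\ge2}e_i\Big)^2\le\sum_{i\ne j}e_ie_j .$$
The three quantities defining $nb_K$ have the same mean. The Cauchy–Schwarz inequality and (4.8) complete the proof. ∎

### 4.4. Identification of the limit

**Proposition 4.5.** *Almost surely (4.3) has a solution $r$. Uniformly on compact intervals, $R\to r$ and $X_{m,d}/n\to f_{m,d}r^d$ in probability.*

**Proof.** A firing decreases $R$ by $Rj/M$. By (4.6), firings of small clusters other than the leader give the drift $-H^K(R)+o_P(1)$, with a negligible martingale part. The leader has degree $S_K-B_K+O(K)$.

Therefore, by (4.7), on $\{\tau>T\}$ and uniformly in $t\le T$,
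$$R(t)=1-\int_0^tH^K(R(s),s)\,ds-\sum_{s\in\mathcal N,\ s\le t}\big[R(s-)-H^K(R(s-),s)\big]+O(b_K)+o_P(1).\tag{4.9}$$
The constant in $O(b_K)$ does not depend on $K$. Since $S_K\ge0$, we also have $H^K(R)\le R+o_P(1)$.

Let $\Xi_n=\sum_i2^ib_{16^i}$, summed over $i$ with $d_*\le16^i\le\sqrt n$. Its mean is bounded, by Lemma 4.4. Given any subsequence, pass to a further one along which all the countably many $o_P(1)$ terms tend to zero almost surely.

Consider an outcome and an infinite set of $n$ with $\tau>T$ and $\Xi_n\le A$. By (4.9), the paths $R$ are precompact in the uniform norm. Every limit point satisfies (4.9) with error $O(AK^{-1/4})$ for all large $K=16^i$. Letting $K\to\infty$ shows that it solves (4.3) on $[0,T]$.

By taking $\delta$ small and $A$ large, we can make $\liminf_n\mathbb P(\tau>T,\ \Xi_n\le A)$ arbitrarily close to one. So a solution exists almost surely.

Suppose that $\mathbb P(\sup_{[0,T]}|R-r|>\xi)\ge\xi$ along a subsequence. Then, for suitable $\delta$ and $A$, with positive probability infinitely many $n$ satisfy $\sup|R-r|>\xi$, $\tau>T$ and $\Xi_n\le A$. This contradicts uniqueness. The statement about $X_{m,d}$ follows from (4.6). ∎

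The event $\mathcal N\cap[0,T]=\emptyset$ has positive probability for every $T$. Hence $r_0$ exists for all times.

## 5. Proof of the main results

### 5.1. Preliminary estimates

Let $\mathcal D=\{(z,t):0\le z<r_0(t)\}$. On $\mathcal D$ we have $H,G\le1$ and $(H(z,t),t)\in\mathcal D$. By Cauchy's estimates, the $z$-derivatives of $H$ and $G$ are locally bounded.

Integrate the truncated equations in time and let $K\to\infty$. This shows that $H$ and $G$ are locally Lipschitz in $t$. It follows that they are $C^1$ on $\mathcal D$ and satisfy (4.2) there.

Note that $r_0(t)\ge e^{-t}$. For $1-e^tr_0(t)\le x\le1$, define
$$p(x,t)=1-e^tH(e^{-t}(1-x),t),\qquad k(x,t)=1-G(e^{-t}(1-x),t).$$
Both functions are increasing and concave in $x$, and $k\ge0$. For $x>0$,
$$p_t=(p(p)-x)p_x,\qquad k_t=k(p)-k+(p(p)-x)k_x.\tag{5.1}$$

The function $p(\cdot,0)$ is strictly concave, with $p(0,0)=0$ and slope $\nu>1$ at zero. It has a fixed point $y_*\in(0,1]$. By (5.1) and Gronwall's lemma, $p(y_*,t)=y_*$ for all $t$.

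The convex function $H(z,t)-z$ therefore vanishes at $e^{-t}(1-y_*)$, and it is nonpositive at $r_0(t)$. Hence
$$x\le p(x,t)\le y_*\qquad(0\le x\le y_*).$$
By (5.1), $p$ is nondecreasing in $t$ on this range.

Fix $y\in(0,y_*)$. As long as $p(0,t)<y$, define $Z(y,t)\in(0,y]$ by $p(Z(y,t),t)=y$, and put $w=Z/y$. This definition remains valid for as long as $w$ stays bounded away from zero. By (5.1) and concavity,
$$Z_t=Z-p(y,t),\qquad w_t=w-\frac{p(y,t)}y,\qquad 1\le\frac{p(y,t)}y\le\frac1w .$$
Thus $w$ is nonincreasing in $t$, and
$$(w^2)_t\ge2w^2-2.\tag{5.2}$$

For $t<t_c$ let
$$\mu(t)=\big(1-e^{-2(t_c-t)}\big)^{-1/2}.$$
Then $\mu(0)=\nu$ and $\mu'=\mu(\mu^2-1)$, and $1/\mu$ satisfies (5.2) with equality. Since $w(y,0)>1/\nu$, we get $w\ge1/\mu$ on $[0,t_c)$. In particular, $p(0,t)=0$ for $t<t_c$. So $Z(\cdot,t)$ is convex and vanishes at zero, and $w$ is nondecreasing in $y$.

Put $v=w-1/\mu$ and $\psi=\mu v$. With $Y=p(y,t)$ we have $p(y,t)/y=1/w(Y,t)$, and therefore
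$$v_t(y)=v(y)+\frac{\mu\,\psi(Y)}{1+\psi(Y)}\ge0 .$$
It follows that $W(y):=w(y,t_c)$ is well defined and nondecreasing in $y$, and that
$$0<v(y,t)\le W(y)\le w(y,t)\qquad(t<t_c).\tag{5.3}$$

### 5.2. The profile at the critical time

**Proposition 5.1.** *As $y\downarrow0$,*
$$W(y)=\exp\Big\{-(1+o(1))\sqrt{(2/a)\log(1/y)}\Big\}.$$

**Proof.** Use the variables $u=\log(1/y)$ and $\sigma=t+\log\mu(t)$. Then $d\sigma/dt=\mu^2$ and $\sigma-t_c\le\log\mu\le\sigma$. The function $\psi(u,\sigma)$ is positive and nonincreasing in $u$. With $\bar u=\log(1/Y)$, it satisfies
$$\psi_\sigma(u)=\psi(u)+\frac{\psi(\bar u)}{1+\psi(\bar u)},\qquad \bar u=u-\log\mu+\log\big(1+\psi(\bar u)\big).\tag{5.4}$$

*Upper bound.* The moment assumption gives $p(x,0)\ge\nu x-Cx^{1+\eta}$. So initially $\psi(u)\le Ce^{-\eta u}$. Put $\Lambda=\log a$ and $\ell=\sigma+\Lambda/\eta$, and define
$$\Psi(u,\sigma)=A\exp\Big\{\frac{\Lambda a\ell}2-\frac{\Lambda u}\ell\Big\}.$$
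Choose $A\ge1$ so that $\psi\le\Psi$ initially. We claim that
$$\Psi_\sigma(u)\ge\Psi(u)+\min\{1,\Psi(\bar u)\}.\tag{5.5}$$

Indeed, $\partial_\sigma\log\Psi=\Lambda a/2+\Lambda u/\ell^2$ and $\Lambda a=1+a$. There are two cases.

- If $u\ge a\ell^2/2$, this derivative is at least $1+a$. Also $\Psi(\bar u)\le a\Psi(u)$, because $u-\bar u\le\ell$.
- If $u\le a\ell^2/2$, the derivative is at least $(1+a)/2\ge2$, and $\Psi(u)\ge1$.

This proves (5.5).

The quantity $D(\sigma)=\sup_u(\psi-\Psi)_+$ is locally bounded, since $\psi\le\mu$. By (5.4) and (5.5), $D(\sigma)\le2\int^\sigma D$. Hence $\psi\le\Psi$.

For large $u$, choose $\sigma$ so that $\ell=\sqrt{2u/a}$. Then $\psi(u,\sigma)\le A$, and (5.3) gives
$$W(y)\le\frac{1+A}\mu\le Ce^{-\sqrt{2u/a}}.$$

*Lower bound.* Fix $b\in(1,a)$, so that $1+b-b\log b>0$. By Stirling's formula, we can choose a small $\xi\in(0,1)$ such that, for all large $Q$ and with $I=\lfloor bQ\rfloor$,
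$$\frac{e^Q}{I!}\Big(\frac Q{1+\xi}\Big)^I\ge1.\tag{5.6}$$
Put $\xi'=\xi e^{-2Q}$. Suppose that $\psi(u_0,\sigma_0)\ge\xi'$, and that $\Delta:=\log\mu-1$ is positive at time $\sigma_0$. We claim that
$$\psi(u_0+I\Delta,\sigma_0+Q)\ge\xi'.\tag{5.7}$$

Write $\psi_i(s)=\psi(u_0+i\Delta,\sigma_0+s)$. In (5.4), either $\psi(\bar u)\ge\xi$ or $\bar u\le u-\Delta$. Hence
$$\psi_0'\ge\psi_0,\qquad \psi_i'\ge\psi_i+\frac{\min\{\xi,\psi_{i-1}\}}{1+\xi}\quad(i\ge1).$$
The functions $\xi'e^s(s/(1+\xi))^i/i!$ are at most $\xi$ on $[0,Q]$, and they satisfy these relations with equality. By induction on $i$, they are lower bounds for $\psi_i$. Now (5.6) gives (5.7).

For fixed $u_0$, equation (5.4) shows that $\psi(u_0,\sigma)\to\infty$. So we can start from some $\sigma_0$ and iterate (5.7). At the times $\sigma_i=\sigma_0+iQ$ we obtain
$$\psi(u,\sigma_i)\ge\xi'\qquad\text{for }u\le(I/Q+o(1))\,\sigma_i^2/2 .$$
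For these $u$, (5.3) gives $W(y)\ge\xi'e^{-\sigma_i}$. Thus
$$\log(1/W(y))\le(1+o(1))\sqrt{2uQ/I}.$$
Let $Q\to\infty$ and then $b\uparrow a$. ∎

### 5.3. Barely supercritical regime

We first bound the mass function $k$.

**Lemma 5.2.** *There is $C<\infty$ with the following property. If $y\in(0,y_*)$ and $W(y)^2\ge4\varepsilon$, then for all $t\le t_c+\varepsilon$,*
$$w(y,t)\ge W(y)/\sqrt2,\qquad k(Z(y,t),t)\le Cy .$$

**Proof.** The first bound follows from (5.2). Put $\kappa(t)=k(Z(y,t),t)$. By (5.1) and concavity,
$$\kappa'=k(y,t)-\kappa\le\kappa/w .$$
Also $\kappa(0)\le\lambda y$, and
$$\int_0^{t_c+\varepsilon}\frac{dt}{w(y,t)}\le\int_0^{t_c}\mu(t)\,dt+\frac{\sqrt2\,\varepsilon}{W(y)}\le C.$$
Gronwall's lemma completes the proof. ∎

Taking $\varepsilon=0$ and $y\downarrow0$, we see that $p(0,t)=k(0,t)=0$ for $t\le t_c$. Therefore, whatever $\mathcal N$ is,
$$r(t)=e^{-t},\qquad\Theta(t)=0\qquad(t\le t_c).\tag{5.8}$$
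By uniqueness, $r=r_0$ until the first point of $\mathcal N$ after $t_c$.

**Proof of Theorem 1.2.** Fix $\xi\in(0,a/8)$. Since $\mathbb E\Theta(t_c+\varepsilon)\ge e^{-\varepsilon}\theta(t_c+\varepsilon)$, it suffices to bound the mean from above and $\theta$ from below.

*Upper bound.* Take $y=\exp\{-(a/8-\xi)\log^2\varepsilon\}$. By Proposition 5.1, $W(y)^2\ge4\varepsilon$ for small $\varepsilon$. Put
$$t_1=t_c+\varepsilon,\qquad w_1=w(y,t_1)\ge\sqrt{2\varepsilon},\qquad x_0=Z(y,t_1).$$

Let $x(t)=1-e^tr(t)$. Then $x(t_c)=0$, and $x$ is nonincreasing between points of $\mathcal N$. At a point $t\in\mathcal N$ it jumps to at most $p(x(t-)_+,t)$. In particular it stays below $y_*$.

For $t\le t_1$ and $0\le x\le y_*$, monotonicity and concavity give $p(x,t)\le\max\{x,x_0\}/w_1$. So if $\mathcal N$ has $j$ points in $(t_c,t_1]$, then $x(t_1)\le x_0w_1^{-j}$. By concavity of $k$ and Lemma 5.2,
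$$\Theta(t_1)\le k(x(t_1)_+,t_1)\le w_1^{-j}k(x_0,t_1)\le Cy\,w_1^{-j}.$$
Since $j$ is Poisson with mean $\varepsilon$, we get $\mathbb E\Theta(t_1)\le Cy\,e^{\varepsilon/w_1}\le Cy$.

*Lower bound.* Take $y=\exp\{-(a/8+\xi)\log^2\varepsilon\}$. For $t\ge t_c$, follow the curve $z(t)$ in $\mathcal D$ defined by
$$H(z(t),t)=e^{-t}(1-y).$$
It starts at distance $e^{-t_c}yW(y)$ below $r_0(t_c)$. By (4.2),
$$z'=-H(H(z))=-e^{-t}\big(1-p(y,t)\big).$$
While $z<r_0$, we have $r_0'=-H(r_0)\le-e^{-t}(1-y)$. Hence, with $Y=p(y,t_c)=y/W(Y)$,
$$(r_0-z)'\le-e^{-t}(Y-y).$$

Define
$$\varepsilon_y:=\frac{e\,yW(y)}{Y-y}=\frac{e\,W(y)W(Y)}{1-W(Y)} .$$
Since $y\le Y\le y/W(y)$, Proposition 5.1 gives $\varepsilon_y=W(y)^{2+o(1)}$. This is at most $\varepsilon/2$ for small $\varepsilon$.

It follows that $z$ meets $r_0$ at some time $t^*\le t_c+\varepsilon/2$. (It cannot reach zero first, as $|z'|\le1$.) By Fatou's lemma, $H(r_0(t^*),t^*)\le e^{-t^*}(1-y)$. Since $r_0(t^*)\ge e^{-t^*}$, we get
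$$g_0(t^*)\ge e^{-t^*}y.\tag{5.9}$$
Lemma 4.1 now gives $\theta(t_c+\varepsilon)\ge c\varepsilon y$. Let $\xi\downarrow0$. ∎

### 5.4. The largest cluster

Proposition 4.5 shows that $L_1(t)\le K+n(1-G^K(r(t),t))+o_P(n)$. Letting $K\to\infty$ gives
$$L_1(t)/n\le\Theta(t)+o_P(1).\tag{5.10}$$
The next proposition shows that the mass lost by small clusters ends up in a single cluster.

**Proposition 5.3.** *If $t_c<t_0<t$, then $L_1(t)/n\ge\Theta(t)-\Theta(t_0)-o_P(1)$. Moreover, $\theta$ is continuous on $(t_c,\infty)$.*

**Proof.** By (5.9) and Lemma 4.1, $g$ is almost surely bounded away from zero on $[t_0,t]$. Take $T=t$. After discarding an event of arbitrarily small probability, we may assume that $\tau>t$ and that $\lambda rg\ge2\alpha$ on $[t_0,t]$, for a constant $\alpha>0$. By (4.7), for each fixed $K$ we then have $S_K\ge\alpha n$ on $[t_0,t]$ with high probability.

*Step 1: a persistent cluster.* Let $s_0$ be the first time from $t_0$ on at which the leader has degree at least $\alpha n/2$. By Lemma 4.4, $s_0\to t_0$ in probability. Call this cluster, and later the cluster containing it, the *hub*. Let $h$ be its degree and put $\tilde B_K=S_K-h$. By (4.8),
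$$\mathbb E\int_{s_0}^{\tau\wedge t}h\tilde B_K\,ds\le Cn^2/K.\tag{5.11}$$

Set $\omega=\alpha/(40\lambda)$. Consider the following properties:

(i) $M$ falls by at most $\alpha n/4$ on every interval of length at most $2\omega$ that contains no point of $\mathcal N$.

(ii) $\int_{s_0}^t\tilde B_K\mathbf 1_{\{h\ge\alpha n/4\}}\,ds<\omega\alpha n/2$.

(iii) $B_K(s-)<\alpha n/4$ for all $s\in\mathcal N\cap[0,t]$.

They hold with probability tending to one as $n\to\infty$ and then $K\to\infty$. This follows from Proposition 4.5, (5.11) and Lemma 4.4, respectively.

Suppose that $h(s)\ge\alpha n/2$, and let $s'$ be the next point of $\mathcal N$. The degree $h$ can fall by no more than $M$ does. So by (i), $h\ge\alpha n/4$ before time $\min\{s+2\omega,s'\}$. There are two cases.

- If $s'>s+2\omega$, then (ii) gives a time in $[s+\omega,s+2\omega]$ with $\tilde B_K\le\alpha n/2$. At that time $h\ge\alpha n/2$ again.
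- Otherwise, (iii) shows that the hub is the leader just before $s'$. It fires, and $h(s')\ge S_K(s')-B_K(s'-)\ge\alpha n/2$.

By induction, $h\ge\alpha n/4$ throughout $[s_0,t]$, and the hub fires at every point of $\mathcal N$ in this interval. Combining (5.11) with (4.7) and letting $K\to\infty$, we obtain
$$\int_{s_0}^t\Big|1-\frac hM-\frac{H(r)}r\Big|\,ds\to0\quad\text{in probability.}\tag{5.12}$$

*Step 2: the mass gained by the hub.* Fix $K$. When a small cluster fires and hits the hub, it joins the hub, and so do the other small clusters that it hits. By Proposition 4.5 and (5.12), these events add mass at rate $nJ^K$, up to an error whose integral is $o_P(n)$, where
$$J^K=G^K(r)-G^K(H(r))+G^K_z(r)\big[H^K(r)-H^K(H(r))\big].$$
The first difference accounts for the firing cluster. The product accounts for its small neighbors. Each event contributes $O(K^2)$, so the martingale part is $o_P(n)$.

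At a point of $\mathcal N$, every small cluster that disappears joins the hub. Therefore
$$\frac{L_1(t)}n\ge\int_{t_0}^tJ^K\,ds+\sum_{s\in\mathcal N\cap(t_0,t]}\big[G^K(r(s-),s)-G^K(r(s),s)\big]-o_P(1).\tag{5.13}$$

As $K\to\infty$, $J^K$ increases to the untruncated expression $J$. Since $L_1\le n$, we have $\int_{t_0}^tJ\le1$ almost surely. By (4.4), it follows that $\int_{t_0}^tG_z(r)\,ds<\infty$.

We may therefore integrate the equation for $\frac d{ds}G^K(r(s),s)$ and pass to the limit in each term. This shows that $\Theta$ is absolutely continuous between points of $\mathcal N$, with $\Theta'=J$. Hence the main terms in (5.13) converge to $\Theta(t)-\Theta(t_0)$ as $K\to\infty$. On the event $\mathcal N\cap(t_c,t]=\emptyset$ we also obtain the continuity of $\theta$. ∎

**Proof of Theorem 1.1.** By Theorem 1.2, $\Theta(t_0)\to0$ in probability as $t_0\downarrow t_c$. So (5.8), (5.10) and Proposition 5.3 give $L_1(t)/n-\Theta(t)\to0$ in probability for every $t$.

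Part (a) follows from (5.8), the monotonicity of $\Theta$, and the lower bound in Theorem 1.2.

The first assertion in (b) was noted after (5.8). For the second, suppose that $\mathcal N\cap(t_c,t]=\{s\}$. By (4.4),
$$\Theta(t)\ge\Theta(s)\ge\theta(s)+cg_0(s).$$
The function $g_0$ is positive and nondecreasing after $t_c$, and $\theta$ is continuous. So the right side exceeds $\theta(t)$ when $s$ is close enough to $t$. This event has positive probability. ∎

### 5.5. The Erdős–Rényi graph

**Proof of Corollary 1.3.** Run the process on all of $\mathbf{ER}(n,c/n)$. It evolves independently on the different components.

There are at most $M(0)/K$ large clusters. So by Proposition 4.5, the number of clusters divided by $n$ converges to $F(r(t),t)$. By (4.2) and dominated convergence,
$$\frac d{dt}F(r_0,t)=F(H(r_0))-F(r_0)-cH(r_0)^2 .$$
For $t\le t_c$ this equals $-ce^{-2t}$. By (4.5) and Theorem 1.2, $g_0(t)\to0$ as $t\downarrow t_c$. Hence the derivative is continuous at $t_c$.

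The giant component has $\rho n+o_P(n)$ vertices. Outside it there are $\frac c2(1-\rho)^2n+o_P(n)$ edges, all components have size $O_P(\log n)$, and all but $o_P(n)$ vertices and edges lie in trees [1].

In a tree, each open edge closes at rate exactly $2$. The number of clusters in a tree is its number of vertices minus its number of closed edges. By Chebyshev's inequality, the number of clusters outside $\mathcal C$, divided by $n$, converges to
$$1-\rho-\tfrac c2(1-\rho)^2(1-e^{-2t}).$$

Subtract this from $F(r_0(t),t)$. On the event $\mathcal N\cap(t_c,t]=\emptyset$, the number of clusters in $\mathcal C$, divided by $|\mathcal C|$, converges to a deterministic function $\chi(t)$. It is differentiable at $t_c$, and
$$\chi(t)=1-\tfrac c2(2-\rho)(1-e^{-2t})\qquad(t\le t_c).$$
Since $1-e^{-2t_c}=c^{-2}$, we get $\chi(t_c)=x_c$ and $\chi'(t_c)<0$.

A level $x>x_c$ is therefore reached before $t_c$ with high probability, and then $\mathcal L(x)\le L_1(t_c)=o_P(n)$.

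Now fix a large constant $C$ and let $\varepsilon$ be small. The event $\mathcal N\cap(t_c,t_c+C\varepsilon]=\emptyset$ has probability at least $1-C\varepsilon$. On it, with high probability, the level $x_c-\varepsilon$ is reached between times $t_c+\varepsilon/C$ and $t_c+C\varepsilon$. Any cluster of linear mass lies in $\mathcal C$. Hence
$$\theta(t_c+\varepsilon/C)-o_P(1)\le\mathcal L(x_c-\varepsilon)/n\le\theta(t_c+C\varepsilon)+o_P(1).$$
Theorem 1.2 completes the proof. ∎
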